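\documentclass[3p]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\textnormal{loc}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{maintheorem}{Main Theorem}
\allowdisplaybreaks

\begin{document}

\title{Nonlocal conservation laws without a maximum principle: The singular limit problem for symmetric and almost symmetric kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlocal-to-local limit for conservation laws whose kernel has width $\eta$ and carries the weight $(1+\theta)/2$ downstream and $(1-\theta)/2$ upstream. For $\theta<1$ no maximum principle is available. For averaged velocities, concave fluxes and compactly supported data of any size, we prove that neither mass nor flux concentrates, so that subsequences converge to measure-valued solutions. This includes symmetric kernels and, for affine velocities, answers a question of Coclite, Coron, De Nitti, Keimer and Pflug. We then show that the densities converge to the entropy solution in $L^2_{\loc}$ if and only if $\theta/\eta\to\infty$. Finally, for the exponential kernel we prove $L^1$ convergence through shocks into vacuum far below this threshold, and even for the exactly symmetric kernel when the shock speed is constant.
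\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Conservation laws with a spatially averaged velocity describe vehicular traffic \cite{BG,FKG}, crowds \cite{CGL}, sedimentation \cite{BBKT} and particle suspensions \cite{Z}. In traffic models the average is usually taken downstream only. In the other applications it naturally extends to both sides. The singular limit problem, raised in \cite{ACT}, asks whether the entropy solution of the local law is recovered when the kernel shrinks to a point.

For monotone downstream kernels the theory is well developed. Convergence was proved for monotone data in \cite{KP19}, for the exponential kernel in \cite{BS,CCDKP}, for convex kernels in \cite{CCMS}, and for classes of non-convex kernels in \cite{CDH}. Averaged velocities are treated in \cite{FGKP}. Recently, weak-star convergence was obtained in \cite{KP26} for all monotone kernels. That work also allows an upstream average, provided the velocity is non-decreasing in it. All of these results use a maximum principle.

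If the upstream density slows the flow down, as it does for a symmetric kernel, the maximum principle is lost. For even kernels and smooth limits, convergence goes back to \cite{Z}. In \cite{CCS} it was observed that the nonlocal Burgers equation with an even kernel conserves $\int q\log q$. For the indicator function of an interval as initial datum, this excludes convergence in $L^p$ for every $p>1$. Accordingly, the authors of \cite[Section 6]{CCDKP} expected neither strong nor weak convergence to the entropy solution for symmetric kernels, and proposed measure-valued convergence as an open problem.

Two questions are therefore left: whether symmetric kernels have a meaningful limit, and how much asymmetry is needed to select the entropy solution. To address both, we fix a non-increasing probability density $\gamma$ on $(0,\infty)$ and put
\[
W^\pm_\eta[g](x)\coloneqq\int_0^\infty\gamma(s)g(x\pm\eta s)\dd s .
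\]
For a width $\eta\in(0,1]$ and an asymmetry $\theta\in[0,1]$, we consider
\begin{equation}\label{eq:model}
\partial_tq_\eta+\partial_x\Big(q_\eta\Big(\tfrac{1+\theta}2W^+_\eta[V(q_\eta)]+\tfrac{1-\theta}2W^-_\eta[V(q_\eta)]\Big)\Big)=0,\qquad q_\eta(0,\cdot)=q_0 .
\end{equation}
The kernel is one-sided for $\theta=1$ and symmetric for $\theta=0$. For affine $V$, averaging commutes with $V$, so \eqref{eq:model} is the equation of \cite{Z,CCS,CCDKP} with a two-sided kernel. For nonlinear $V$ it is the two-sided version of the model of \cite{FKG,FGKP}. Let $q$ be the entropy solution of
\begin{equation}\label{eq:local}
\partial_tq+\partial_x\big(qV(q)\big)=0,\qquad q(0,\cdot)=q_0 .
\end{equation}

\begin{maintheorem}
Let Assumption \ref{ass} hold, let $\eta\to0$, and let $\theta=\theta(\eta)\in[0,1]$ be arbitrary.
\begin{enumerate}
\item[(i)] The density and the flux in \eqref{eq:model} are locally equi-integrable, and a subsequence converges to a Young measure solution. If $V(s)=1-s$ and $\gamma(s)=e^{-s}$, then $W^+_\eta[q_\eta]$ generates a measure-valued solution of \eqref{eq:local} in the sense of DiPerna.
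\item[(ii)] One has $q_\eta\to q$ in $L^2_\loc([0,\infty)\times\R)$ if and only if $\theta/\eta\to\infty$. In that case, $q_\eta\to q$ also in $C([0,T];L^1(\R))$ for every $T$.
\item[(iii)] Let $V(s)=1-s$ and $\gamma(s)=e^{-s}$. Let $q_0$ be positive and non-increasing on an interval and zero elsewhere. Then $q_\eta\to q$ in $C([0,T];L^1(\R))$ whenever $\theta>0$ and $\eta\log\theta\to0$. The same holds for $\theta=0$ if the shock of $q$ has constant speed on $[0,T]$.
\end{enumerate}
\end{maintheorem}

The three parts are Theorems \ref{thm:mv}, \ref{thm:threshold} and \ref{thm:vacuum}. They rest on an exact local entropy balance (Lemma \ref{lem:balance}). In the frame of the free velocity $V(0)$, mass moves in one direction, and the nonlocal part of the entropy flux points in the same direction. A monotone weight therefore bounds the entropy flux, and this bound replaces the maximum principle. The estimate combines the idea of Kato's local smoothing \cite{Kato} with an interaction functional of div-curl type \cite{T}. To identify the limit we pass to primitives, as in \cite{KP26}, and adapt the test function of De Lellis, Otto and Westdickenberg \cite{DOW} for the single entropy condition (see also \cite{Panov,CaoChen}). We apply it directly to the nonlocal solutions, which are not known to be uniformly bounded.

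Part (ii) shows that a vanishing downstream bias already selects the entropy solution. Formally, \eqref{eq:model} adds a viscosity of order $\theta\eta$ and a dispersion of order $\eta^2$ to \eqref{eq:local}. The classical condition for diffusive-dispersive limits \cite{Sch}, that the dispersion be bounded by the squared viscosity, would require $\theta$ of order one. Part (iii) applies to the indicator function used in \cite{CCS}. It shows that a time-reversible, entropy-conserving nonlocal law can converge strongly to a solution with a dissipative shock.

The threshold in (ii) is sharp for the $L^2$ topology. Below it, we do not identify the limit for general data. For the model in which a nonlinear $V$ is applied after averaging, we only obtain the weaker statement of Remark \ref{rem:generalV}.

\section{Preliminary results on two-sided nonlocal conservation laws}\label{sec:prelim}

\begin{assumption}[Initial datum, velocity and kernel]\label{ass}
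There are $\alpha,s_0\in(0,1)$, $\ell\ge0$ and $R_0>0$ such that the following hold.
\begin{itemize}
\item $q_0\in L^\infty(\R;\R_{\ge0})\cap TV(\R)$ is supported in $[-R_0,R_0]$ and has mass $M>0$.
\item $V\in C^2([0,\infty))$ satisfies $\alpha\le-V'\le1/\alpha$ and $(sV(s))''<0$.
\item $\gamma:[0,\infty)\to[0,\infty)$ is Lipschitz and non-increasing with $\int_0^\infty\gamma=1$. The function $\mu\coloneqq-\gamma'$ satisfies $\mu(s)\ge\alpha s^\ell$ on $(0,2s_0)$ and $s^2\mu(s)\to0$ as $s\to\infty$.
\end{itemize}
\end{assumption}

This covers the exponential, linear and Gaussian kernels and the standard mollifier. The total variation of $q_0$ is used only for well-posedness at fixed $\eta$. Note that $s\gamma(s)\to0$ as $s\to\infty$ and that $\int_0^\infty s\mu(s)\dd s=1$.

From now on we replace $x$ by $V(0)t-x$, which exchanges $W^+_\eta$ and $W^-_\eta$. We set
\[
A(s)\coloneqq V(0)-V(s),\qquad f(s)\coloneqq sA(s).
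\]
Then $\alpha s\le A(s)\le s/\alpha$ and $f''>0$, and \eqref{eq:local} becomes $\partial_tq+\partial_xf(q)=0$.

\begin{definition}[The normalized equation and its weak solution]\label{def}
A weak solution is a non-negative $q_\eta\in C([0,\infty);L^1(\R))$, bounded on bounded time intervals, with $q_\eta(0,\cdot)=q_0$ and
\begin{equation}\label{eq:main}
\partial_tq_\eta+\partial_x(q_\eta U_\eta)=0,\qquad U_\eta\coloneqq\tfrac{1+\theta}2W_\eta^-[a_\eta]+\tfrac{1-\theta}2W_\eta^+[a_\eta],\qquad a_\eta\coloneqq A(q_\eta),
\end{equation}
in the sense of distributions.
\end{definition}

The primitive $Q_\eta(t,x)\coloneqq\int_{-\infty}^xq_\eta(t,y)\dd y$ satisfies $\partial_tQ_\eta=-q_\eta U_\eta$. We often suppress the time variable. An integration by parts gives
\begin{equation}\label{eq:Ux}
\eta\,\partial_xU_\eta(x)=\int_0^\infty\mu(s)\Big(\theta a_\eta(x)+\tfrac{1-\theta}2a_\eta(x+\eta s)-\tfrac{1+\theta}2a_\eta(x-\eta s)\Big)\dd s .
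\end{equation}

\begin{theorem}[Existence and uniqueness]\label{thm:exist}
Under Assumption \ref{ass} there is a unique weak solution. It is transported by the flow of $U_\eta$, has mass $M$, and has compact support contained in $[-R_0,\infty)$ at every time.
\end{theorem}

\begin{proof}
This is the usual fixed-point argument (compare \cite{KP17,FGKP}). In this proof, constants depend on $\eta$. By \eqref{eq:Ux}, $\partial_xU$ is the convolution of $A(q)$ with a finite measure. Hence
\[
\|\partial_xU\|_{L^\infty}\le C\|q\|_{L^\infty},\qquad|\partial_xU|_{TV}\le C|q|_{TV},\qquad\|U-\tilde U\|_{L^\infty}+\|\partial_x(U-\tilde U)\|_{L^1}\le C\|q-\tilde q\|_{L^1}.
\]
Solutions $\rho,\tilde\rho$ of the linear continuity equations with velocities $U,\tilde U$ satisfy
\begin{align*}
\tfrac{\mathrm d}{\mathrm dt}|\rho|_{TV}&\le C\big(\|\partial_xU\|_{L^\infty}|\rho|_{TV}+\|\rho\|_{L^\infty}|\partial_xU|_{TV}\big),\\
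\tfrac{\mathrm d}{\mathrm dt}\|\rho-\tilde\rho\|_{L^1}&\le\|U-\tilde U\|_{L^\infty}|\rho|_{TV}+\|\rho\|_{L^\infty}\|\partial_x(U-\tilde U)\|_{L^1}.
\end{align*}
So $q\mapsto\rho$ is a contraction in $C([0,\tau];L^1)$ on the set where $0\le q\le2\|q_0\|_{L^\infty}$ and $|q|_{TV}\le2|q_0|_{TV}$, for small $\tau$. The same estimates give uniqueness, and continuation as long as $q_\eta$ stays bounded. By \eqref{eq:Ux}, $\partial_xU_\eta\ge-\|\mu\|_{L^\infty}M/(\alpha\eta^2)$, so $q_\eta$ grows at most exponentially. The claim on the support holds because $U_\eta$ is bounded and non-negative.
\end{proof}

We will use two classical tools. The first is the Hopf--Lax formula \cite{Lax}. Extend $f$ to a superlinear $C^2$ function on $\R$ with $f''>0$, let $f^*$ be its Legendre transform, and let $Q_0\coloneqq Q_\eta(0,\cdot)$. The primitive $Q$ of the entropy solution $q$ is Lipschitz, solves $\partial_tQ+f(\partial_xQ)=0$ a.e., and is given by
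\begin{equation}\label{eq:HL}
Q(t,x)=\min_y\Big\{Q_0(y)+tf^*\big(\tfrac{x-y}t\big)\Big\}.
\end{equation}
For a.e.\ $x$, the minimizer satisfies $(x-y)/t=f'(q(t,x))$.

The second is the theory of Young measures \cite{Ball}. A sequence $z_\eta$ bounded in $L^1_\loc$ has a subsequence generating a family of probability measures $\nu$. Let $g$ be continuous and let $g_\eta-g(z_\eta)\to0$ locally in measure. If the $g_\eta$ are locally equi-integrable, then $g_\eta\rightharpoonup\la\nu,g\ra$. If only their negative parts are, then $\liminf\int wg_\eta\ge\int w\la\nu,g\ra$ for every bounded $w\ge0$ with compact support. If $\nu$ consists of Dirac masses, then $z_\eta$ converges locally in measure.

\section{Uniform bounds on the entropy and its flux}\label{sec:bounds}

We use the strictly convex entropy
\[
\Phi(s)\coloneqq s\int_1^s\frac{A(\sigma)}{\sigma^2}\dd\sigma,\qquad\Phi(0)\coloneqq0 .
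\]
It satisfies $s\Phi'-\Phi=A$, it is bounded below, and it is comparable to $s\log s$ for $s\ge1$. For $A(s)=s$ it is the entropy $s\log s$ of \cite{CCS}.

\begin{lemma}[The local entropy balance]\label{lem:balance}
In the sense of distributions,
\begin{equation}\label{eq:balance}
\partial_t\Phi(q_\eta)+\partial_x\big(\Phi(q_\eta)U_\eta+G_\eta\big)=-D_\eta,
\end{equation}
where
\begin{align}
D_\eta(x)&\coloneqq\frac\theta{2\eta}\int_0^\infty\mu(s)\big(a_\eta(x)-a_\eta(x-\eta s)\big)^2\dd s,\label{eq:D}\\
G_\eta(x)&\coloneqq\frac1{\eta^2}\iint_{y<x<z}\mu\big(\tfrac{z-y}\eta\big)\Big(\tfrac\theta2a_\eta(y)^2+\tfrac{1-\theta}2a_\eta(y)a_\eta(z)\Big)\dd y\dd z .\label{eq:G}
\end{align}
Both functions are non-negative and vanish for $x<-R_0$.
\end{lemma}

\begin{proof}
Along characteristics, $q_\eta$ times the Jacobian of the flow is constant. Together with $s\Phi'-\Phi=A$, this gives
\[
\partial_t\Phi(q_\eta)+\partial_x(\Phi(q_\eta)U_\eta)=-a_\eta\partial_xU_\eta .
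\]
Put $g_s(y)\coloneqq\frac\theta2a_\eta(y)^2+\frac{1-\theta}2a_\eta(y)a_\eta(y+\eta s)$. The bracket in \eqref{eq:Ux}, multiplied by $a_\eta(x)$, equals
\[
\tfrac\theta2\big(a_\eta(x)-a_\eta(x-\eta s)\big)^2+g_s(x)-g_s(x-\eta s).
\]
Since $G_\eta(x)=\eta^{-1}\int_0^\infty\mu(s)\int_{x-\eta s}^xg_s(y)\dd y\dd s$, we obtain $a_\eta\partial_xU_\eta=D_\eta+\partial_xG_\eta$.
\end{proof}

For $T>0$ and $R\ge R_0$ we write $\Omega_R\coloneqq(0,T)\times(-\infty,R)$. Constants may depend on $T$, $R$ and the data in Assumption \ref{ass}, but never on $\eta$ or $\theta$. The word ``locally'' refers to bounded subsets of $[0,\infty)\times\R$.

\begin{theorem}[Entropy and flux bounds, uniformly in $\eta$ and $\theta$]\label{thm:bounds}
We have
\begin{equation}\label{eq:bounds}
\sup_{t\le T}\int_{-\infty}^R|\Phi(q_\eta)|\dd x+\iint_{\Omega_R}\Big(|\Phi(q_\eta)|U_\eta+G_\eta+q_\eta G_\eta+D_\eta\Big)\dd x\dd t\le C .
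\end{equation}
Moreover, $q_\eta$, $U_\eta$ and $q_\eta U_\eta$ are locally equi-integrable.
\end{theorem}

\begin{proof}
Let $\chi(x)\coloneqq\min\{1,(3R-x)_+/(4R)\}$. We test \eqref{eq:balance} with the Lipschitz function $\psi\coloneqq\chi\,(2M-Q_\eta)$. Since $\partial_tQ_\eta+U_\eta\partial_xQ_\eta=0$, we get
\[
\int_\R\psi\Phi(q_\eta)\dd x\,\Big|_0^t+\int_0^t\!\!\int_\R\Big(\psi D_\eta+\chi q_\eta G_\eta+|\chi'|(2M-Q_\eta)\big(\Phi(q_\eta)U_\eta+G_\eta\big)\Big)=0 .
\]
Apart from the initial term, the only negative contributions come from the negative part of $\Phi$. They are bounded, because $\Phi$ is bounded below, $\chi\Phi(q_\eta)$ is supported in $[-R,3R]$, and $\|U_\eta(t)\|_{L^1}\le M/\alpha$. On $(-R,R)$ we have $\chi\ge1/2$, $|\chi'|=1/(4R)$ and $2M-Q_\eta\ge M$. This proves \eqref{eq:bounds}.

The bound on $\Phi(q_\eta)$ makes $q_\eta$ and $a_\eta$ locally equi-integrable. For the far part of the averages we have, uniformly in $(t,x)$,
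\begin{equation}\label{eq:far}
\int_{1/\eta}^\infty\gamma(s)a_\eta(x\pm\eta s)\dd s\le\frac{\gamma(1/\eta)}\eta\,\frac M\alpha\longrightarrow0\qquad(\eta\to0).
\end{equation}
The rest of $U_\eta$ is an average of translates of $a_\eta$ by at most $1$. Hence $U_\eta$ is locally equi-integrable. Finally, for bounded $E\subset\Omega_R$ and $N>1$, splitting at $q_\eta=N$ gives
\[
\iint_Eq_\eta U_\eta\le N\iint_EU_\eta+\frac1{\alpha\log N}\iint_{\Omega_R}|\Phi(q_\eta)|U_\eta .
\]
By \eqref{eq:bounds}, $q_\eta U_\eta$ is locally equi-integrable as well.
\end{proof}

\section{Compactness argument and measure-valued convergence}\label{sec:mv}

\begin{theorem}[Convergence to a measure-valued solution]\label{thm:mv}
Every sequence $\eta\to0$, with arbitrary $\theta\in[0,1]$, has a subsequence with the following properties.
\begin{enumerate}
\item[(a)] $Q_\eta$ converges locally uniformly to a function $Q^*$. If $t_\eta\to t$, then $q_\eta(t_\eta)\rightharpoonup q^*(t)\coloneqq\partial_xQ^*(t)$ in $L^1_\loc(\R)$.
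\item[(b)] The pair $(q_\eta,U_\eta)$ generates a Young measure $\pi_{t,x}(\mathrm d\lambda,\mathrm du)$ such that, for all $\phi\in C_c^\infty([0,\infty)\times\R)$,
\[
\iint\big(\la\pi,\lambda\ra\partial_t\phi+\la\pi,\lambda u\ra\partial_x\phi\big)\dd x\dd t+\int q_0\,\phi(0,\cdot)\dd x=0 .
\]
\item[(c)] If $A(s)=s$ and $\gamma(s)=e^{-s}$, then the downstream average $W^-_\eta[q_\eta]$ generates a Young measure $\nu$ with $\la\nu,\lambda\ra=q^*$ and $\la\nu,f\ra=-\partial_tQ^*$. In particular,
\[
\iint\big(\la\nu,\lambda\ra\partial_t\phi+\la\nu,f\ra\partial_x\phi\big)\dd x\dd t+\int q_0\,\phi(0,\cdot)\dd x=0 ,
\]
so $\nu$ is a measure-valued solution of the local law in the sense of \cite{DiP}. No entropy condition is asserted.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:bounds}, the functions $q_\eta(t)$ are equi-integrable on $(-\infty,R)$, uniformly in $t\le T$. So $Q_\eta$ is locally equicontinuous in $x$. For a bounded interval $I$,
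\[
\int_I|Q_\eta(t')-Q_\eta(t)|\dd x\le\int_t^{t'}\!\!\int_Iq_\eta U_\eta,
\]
and the right-hand side is uniformly small when $t'-t$ is small. Taking $I$ short, we get equicontinuity in $(t,x)$. The Ascoli and Dunford--Pettis theorems give (a). Part (b) follows from \eqref{eq:main} and the equi-integrability in Theorem \ref{thm:bounds}.

For (c), write $W^\pm\coloneqq W^\pm_\eta[q_\eta]$. Then
\begin{equation}\label{eq:exp}
\eta\partial_xW^-=q_\eta-W^-,\qquad\eta\partial_xW^+=W^+-q_\eta .
\end{equation}
These identities imply
\begin{align*}
W^-(x)^2&=2\int_0^\infty e^{-2s}(q_\eta W^-)(x-\eta s)\dd s,\\
q_\eta U_\eta&=(W^-)^2+\eta\,\partial_x\Big(\tfrac12(W^-)^2+\tfrac{1-\theta}2W^+W^-\Big).
\end{align*}
Since $q_\eta W^-\le2q_\eta U_\eta$, the first line shows that $(W^-)^2$ is locally equi-integrable. By \eqref{eq:G}, $\frac{1-\theta}2W^+W^-\le G_\eta$, so the bracket in the second line is bounded in $L^1_\loc$. Hence $q_\eta U_\eta-(W^-)^2$ and $q_\eta-W^-$ tend to zero in distributions, and (c) follows from (b).
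\end{proof}

\begin{lemma}[One-sided comparison with the entropy solution]\label{lem:sub}
If $\partial_tQ^*+f(\partial_xQ^*)\le0$ a.e., then $Q^*\le Q$. This applies in particular in the setting of Theorem \ref{thm:mv}(c).
\end{lemma}

\begin{proof}
By Jensen's inequality, mollifications of $Q^*$ satisfy the same inequality pointwise. Their derivative along a line of speed $\sigma$ is thus at most $f^*(\sigma)$. Integrating and using the continuity of $Q^*$, we get $Q^*(t,x)\le Q_0(y)+tf^*((x-y)/t)$ for all $y$. Now use \eqref{eq:HL}. In the setting of Theorem \ref{thm:mv}(c), the hypothesis is Jensen's inequality for $\nu$.
\end{proof}

\begin{remark}[An arbitrary velocity applied after averaging]\label{rem:generalV}
Consider instead $\partial_tq_\eta+\partial_x(q_\eta A(W))=0$, where $W=\frac12(W^++W^-)$ is the symmetric exponential average of $q_\eta$. Let $A$ be any non-decreasing, locally Lipschitz function with $A(0)=0$, and put $\mathcal A(s)\coloneqq\int_0^sA\le f(s)$. Since $q_\eta=W-\eta^2\partial_x^2W$,
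\[
q_\eta A(W)=f(W)+\eta^2A'(W)(\partial_xW)^2-\eta^2\partial_x^2\mathcal A(W).
\]
The time integral of the left-hand side is at most $M$ for a.e.\ $x$. Testing with $1/\cosh x$ therefore bounds the first two terms on the right in $L^1_\loc$ for $\eta\le1/2$, and the third tends to zero in distributions. So a subsequence of $W$ generates a Young measure $\nu$ with
\[
\partial_t\big(\la\nu,\lambda\ra+m_1\big)+\partial_x\big(\la\nu,f\ra+m_2\big)=0
\]
for some non-negative measures $m_1,m_2$. If $A$ is unbounded, then $f$ is superlinear and $m_1=0$.
\end{remark}

\section{Convergence to the entropy solution and the sharp threshold}\label{sec:threshold}

The entropy flux grows faster than quadratically, so an $L^2$ bound does not suffice to pass to the limit in it. The missing integrability comes from the cubic term $q_\eta G_\eta$. Let $b_\eta(t,x)$ be the mean of $a_\eta(t,\cdot)$ over $(x-\eta s_0,x)$.

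\begin{lemma}[Higher integrability of the local mean]\label{lem:higher}
With $p\coloneqq2+\frac1{\ell+1}$, we have
\[
\|b_\eta\|_{L^p(\Omega_R)}^p\le C\big(1+\|a_\eta\|_{L^2(\Omega_R)}^2\big).
\]
\end{lemma}

\begin{proof}
Fix $(t,x)$ with $b\coloneqq b_\eta(t,x)>0$. Split $I\coloneqq(x-\eta s_0,x)$ into consecutive intervals $I_1,I_2,I_3$, each carrying one third of $\int_Ia_\eta=\eta s_0b$. Write $|I_2|=\eta w$, so that $w\le1$. Points of $I_1$ and $I_3$ are at distance between $\eta w$ and $\eta s_0$. On $I_2$, formula \eqref{eq:G} thus gives
\[
G_\eta\ge\frac{\theta\gamma(s_0)}{2\eta}\int_{I_1}a_\eta^2+\frac{1-\theta}{2\eta^2}\,\alpha w^\ell\int_{I_1}a_\eta\int_{I_3}a_\eta\ge\frac{w^\ell b^2}C .
\]
Using $q_\eta\ge\alpha a_\eta$ and the Cauchy--Schwarz inequality on $I_2$, we obtain
\[
w^\ell b^3\le\frac C\eta\int_Iq_\eta G_\eta,\qquad\frac{b^2}w\le\frac C\eta\int_Ia_\eta^2 .
\]
Multiply the first inequality by the $\ell$-th power of the second and take the $(\ell+1)$-th root. This yields $b^p\le C\eta^{-1}\int_I(q_\eta G_\eta+a_\eta^2)$. It remains to integrate over $\Omega_R$ and use \eqref{eq:bounds}.
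\end{proof}

We measure oscillations at the scale of the kernel by
\[
\omega_\eta(s)\coloneqq\|a_\eta-a_\eta(\cdot,\cdot-\eta s)\|_{L^2(\Omega_R)},\qquad s\ge0 .
\]

\begin{lemma}[Localization of the nonlocal terms]\label{lem:local}
Suppose that, for all $T$ and $R$, the sequence $a_\eta$ is bounded in $L^2(\Omega_R)$ and $\omega_\eta(s)\to0$ for every $s$. Then $U_\eta-a_\eta\to0$ in $L^2_\loc$, $G_\eta-a_\eta^2/2\to0$ in $L^1_\loc$, and $\Phi(q_\eta)U_\eta$ is locally equi-integrable.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:far}, Minkowski's inequality and dominated convergence in $s\in(0,1/\eta)$.

For the second, substitute $y=x-\eta\sigma$ and $z=y+\eta s$ in \eqref{eq:G}. Then $G_\eta$ is an average with respect to the probability measure $\mu(s)\mathbf 1_{\{0<\sigma<s\}}\dd\sigma\dd s$. For fixed $(\sigma,s)$, the integrand minus $a_\eta(x)^2/2$ tends to zero in $L^1(\Omega_R)$. Dominated convergence applies to the term $a_\eta(y)^2$, and to the term $a_\eta(y)a_\eta(z)$ for $s\le1/\eta$. The remainder is at most $C\eta^{-2}\sup_{s\ge1/\eta}\mu(s)$ pointwise, which tends to zero.

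For the last claim, the monotonicity of $\gamma$ and \eqref{eq:far} give
\[
U_\eta(x)\le C+\sum_{0\le j\le1/(\eta s_0)}s_0\gamma(js_0)\big(b_\eta(x-\eta js_0)+b_\eta(x+\eta(j+1)s_0)\big).
\]
By Lemma \ref{lem:higher}, $U_\eta$ is locally bounded in $L^p$ with $p>2$. Also, $\Phi(q_\eta)$ is locally bounded in $L^r$ for every $r<2$. So the product is locally bounded in $L^{1+\delta}$ for some $\delta>0$.
\end{proof}

\begin{lemma}[Damping of oscillations]\label{lem:damping}
If $\theta/\eta\to\infty$, then the hypotheses of Lemma \ref{lem:local} hold and $q_\eta^2$ is locally equi-integrable.
\end{lemma}

\begin{proof}
By \eqref{eq:D} and \eqref{eq:bounds}, $\int_0^\infty\mu\,\omega_\eta^2\dd s\le C\eta/\theta$. Left translations map $\Omega_R$ into itself, so
\[
\omega_\eta(s)\le\omega_\eta(s+\sigma)+\omega_\eta(\sigma),\qquad\omega_\eta(s+\sigma)\le\omega_\eta(s)+\omega_\eta(\sigma).
\]
For $s\le s_0$, average the first inequality over $\sigma\in(s_0/2,s_0)$ and use that $\mu$ is bounded below on $(s_0/2,2s_0)$. Together with the second inequality, this gives
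\[
\omega_\eta(s)\le C(1+s)\sqrt{\eta/\theta}\qquad\text{for all }s\ge0 .
\]
In particular, $a_\eta-b_\eta\to0$ in $L^2(\Omega_R)$. Since $b_\eta$ vanishes for $x<-R_0$, Lemma \ref{lem:higher} gives $\|b_\eta\|_{L^p(\Omega_R)}^p\le C(1+\|b_\eta\|_{L^p(\Omega_R)}^2)$. These norms are finite and $p>2$, so they are bounded. Hence $a_\eta^2$ is equi-integrable on $\Omega_R$, and so is $q_\eta^2$.
\end{proof}

\begin{theorem}[The sharp threshold for convergence to the entropy solution]\label{thm:threshold}
Let Assumption \ref{ass} hold and let $\eta\to0$.
\begin{enumerate}
\item[(a)] If $\theta/\eta\to\infty$, then $q_\eta\to q$ in $L^2_\loc([0,\infty)\times\R)$ and in $C([0,T];L^1(\R))$ for every $T$.
\item[(b)] If $\theta/\eta$ is bounded, then no subsequence of $q_\eta$ converges to $q$ in $L^2_\loc([0,\infty)\times\R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), it suffices to consider a subsequence as in Theorem \ref{thm:mv}. Let $\nu$ be the Young measure of $q_\eta$. By Lemmas \ref{lem:local} and \ref{lem:damping},
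\begin{equation}\label{eq:Qstar}
\partial_xQ^*=\la\nu,\lambda\ra,\qquad\partial_tQ^*=-\la\nu,f\ra .
\end{equation}
Jensen's inequality and Lemma \ref{lem:sub} give $Q^*\le Q$.

\emph{Step 1: relative entropies.} For $c>0$ define
\[
h(\lambda)\coloneqq\Phi(\lambda)-\Phi(c)-\Phi'(c)(\lambda-c),\qquad F(\lambda)\coloneqq h(\lambda)A(\lambda)+\tfrac12\big(A(\lambda)-A(c)\big)^2 .
\]
Both are non-negative and vanish at $c$, and $h$ vanishes only there. From $s\Phi'-\Phi=A$ we get $h-A(c)=\Phi-\Phi'(c)\lambda$ and $F'=h'f'$. Since $h'$ and $f'$ are increasing, Chebyshev's integral inequality yields
\begin{equation}\label{eq:cheb}
(\lambda-c)F(\lambda)-\big(f(\lambda)-f(c)\big)h(\lambda)\ge0\qquad\text{for all }\lambda\ge0 .
\end{equation}
By \eqref{eq:main} and \eqref{eq:balance},
\begin{equation}\label{eq:rel}
\partial_th(q_\eta)+\partial_xF_\eta\le0,\qquad F_\eta\coloneqq\big(h(q_\eta)-A(c)\big)U_\eta+G_\eta+\tfrac12A(c)^2 .
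\end{equation}
By Lemmas \ref{lem:local} and \ref{lem:damping}, $h(q_\eta)$ and $F_\eta$ are locally equi-integrable, and $F_\eta-F(q_\eta)\to0$ locally in measure. We also need
\[
Z_\eta\coloneqq q_\eta F_\eta-h(q_\eta)q_\eta U_\eta=q_\eta G_\eta-A(c)q_\eta U_\eta+\tfrac12A(c)^2q_\eta .
\]
This sequence is bounded in $L^1_\loc$. Its negative part is locally equi-integrable, because $q_\eta G_\eta\ge0$. Moreover, $Z_\eta-(\lambda F-hf)(q_\eta)\to0$ locally in measure.

\emph{Step 2: $Q^*$ is a viscosity supersolution.} Suppose that $\phi$ is smooth, that $Q^*-\phi$ has a local minimum at $(t_0,x_0)$ with $t_0>0$, and that $\partial_t\phi+f(\partial_x\phi)<0$ there. We may assume that the minimum is strict and equals zero. As $Q^*$ is non-decreasing in $x$, we have $\partial_x\phi(t_0,x_0)\ge0$. So we can choose $c>0$ and a small closed ball $B$ around $(t_0,x_0)$ such that
\begin{equation}\label{eq:choice}
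\partial_x\phi<c\quad\text{and}\quad f(c)<-\partial_t\phi\qquad\text{on }B,
\end{equation}
and such that $2\delta\coloneqq\min_{\partial B}(Q^*-\phi)>0$. Put $w_\eta\coloneqq(\delta-Q_\eta+\phi)_+\mathbf 1_B$. For small $\eta$ this is a Lipschitz function, and it converges uniformly to $w\coloneqq(\delta-Q^*+\phi)_+\mathbf 1_B$. Testing \eqref{eq:rel} with $w_\eta^2$ gives
\[
\iint w_\eta\big(Z_\eta-F_\eta\partial_x\phi-h(q_\eta)\partial_t\phi\big)\le0 .
\]
By Step 1 we can pass to the lower limit. After rearranging, we find
\[
\iint w\,\Big\la\nu,\ \big[(\lambda-c)F-(f-f(c))h\big]+(c-\partial_x\phi)F+\big(-\partial_t\phi-f(c)\big)h\Big\ra\le0 .
\]
All three terms are non-negative, by \eqref{eq:cheb} and \eqref{eq:choice}. Hence $\la\nu,h\ra=0$, that is, $\nu=\delta_c$, almost everywhere near $(t_0,x_0)$. So $\partial_xQ^*=c$ there. At the minimum this forces $\partial_x\phi(t_0,x_0)=c$, which contradicts \eqref{eq:choice}.

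\emph{Step 3: identification of the limit.} Suppose that $Q^*<Q$ at some point. Let $Q^\varepsilon$ be a mollification of $Q$, taken forward in time, and put
\[
\phi\coloneqq Q^\varepsilon-\sigma\big(\Lambda t+\sqrt{1+x^2}\big).
\]
Here $\sigma\in(0,1)$, and $\Lambda$ exceeds the Lipschitz constant of $f$ on $[-1,\|q_0\|_{L^\infty}+1]$. By Jensen's inequality, $\partial_t\phi+f(\partial_x\phi)<0$ everywhere. Choose first $\sigma$ and then $\varepsilon$ small. Then $Q^*-\phi$ is positive at $t=0$, is negative somewhere, and tends to infinity as $t+|x|\to\infty$. It thus has a minimum with $t_0>0$, contrary to Step 2.

Hence $Q^*=Q$. By \eqref{eq:Qstar}, $\la\nu,\lambda\ra=q$ and $\la\nu,f\ra=f(q)$, so $\nu=\delta_q$ by strict convexity. As $q_\eta^2$ is locally equi-integrable, $q_\eta\to q$ in $L^2_\loc$.

\emph{Step 4: uniformity in time.} Let $t_\eta\to t$. Along a subsequence, $q_\eta(t')\to q(t')$ in $L^2_\loc(\R)$ for almost every $t'$. Take such a $t'<t$, or $t'=0$ if $t=0$. Test \eqref{eq:balance} with the weight $\chi$ from Theorem \ref{thm:bounds}. Since $\chi'\le0$ and $\Phi(q_\eta)U_\eta+G_\eta\ge-CU_\eta$,
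\[
\int\chi\Phi(q_\eta(t_\eta))\dd x\le\int\chi\Phi(q_\eta(t'))\dd x+C(t_\eta-t').
\]
Letting $\eta\to0$ and then $t'\to t$ gives $\limsup\int\chi\Phi(q_\eta(t_\eta))\le\int\chi\Phi(q(t))$. We also know that $q_\eta(t_\eta)\rightharpoonup q(t)$. Since $\Phi$ is strictly convex and $R$ is arbitrary, every Young measure of $q_\eta(t_\eta)$ equals $\delta_{q(t)}$. So $q_\eta(t_\eta)\to q(t)$ in $L^1_\loc(\R)$, and in $L^1(\R)$ because the masses agree. This proves (a).

\emph{Step 5: necessity.} Suppose that $\theta\le C\eta$ and that $q_\eta\to q$ in $L^2_\loc$. Translations are continuous in $L^2$, so Lemma \ref{lem:local} applies. By dominated convergence,
\[
\iint_{\Omega_R}D_\eta=\frac\theta{2\eta}\int_0^\infty\mu\,\omega_\eta^2\dd s\longrightarrow0 .
\]
Passing to the limit in \eqref{eq:balance}, we get $\partial_t\Phi(q)+\partial_x\big(\Phi(q)A(q)+A(q)^2/2\big)=0$. As $q$ has bounded support on bounded time intervals, $\int\Phi(q(t))\dd x$ is constant.

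On the other hand, \eqref{eq:HL} gives $M\ge tf^*(f'(q))=tq^2A'(q)\ge\alpha tq^2$ a.e. Therefore
\[
\int\Phi(q(t))\dd x\le M\int_1^{\sqrt{M/(\alpha t)}}\frac{A(\sigma)}{\sigma^2}\dd\sigma\longrightarrow-\infty\qquad(t\to\infty).
\]
This contradiction proves (b).
\end{proof}

\section{Below the threshold: shocks into vacuum}\label{sec:vacuum}

The obstruction in Theorem \ref{thm:threshold}(b) leaves room for convergence in $L^1$, if the entropy lost at a shock is absorbed by a vanishing amount of mass. We now show that this happens. Throughout this section, $A(s)=s$ and $\gamma(s)=e^{-s}$. The datum $q_0$ is positive and non-decreasing on $(-R_0,0)$ and vanishes elsewhere. We write $S(\rho)\coloneqq\int\rho\log\rho\dd x$.

To describe the entropy solution, extend $q_0$ by $q_0(0-)$ on $(0,\infty)$. The corresponding solution $\hat q$ is non-decreasing in $x$, Lipschitz for positive times, and positive for $x>-R_0$. Define $y(t)$ by $\int_{-\infty}^{y(t)}\hat q(t,x)\dd x=M$. Then $q=\hat q\,\mathbf 1_{\{x<y(t)\}}$ has a single shock, with speed
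\[
c(t)\coloneqq y'(t)=\hat q(t,y(t))>0 .
\]
Characteristics have speed $2\hat q$ and overtake the shock, so $c$ is non-increasing. The entropy flux is $q^2\log q+q^2/2$, and hence
\begin{equation}\label{eq:loss}
S(q(t))=S(q_0)-\frac12\int_0^tc(s)^2\dd s .
\end{equation}

\begin{theorem}[Convergence through a shock into vacuum]\label{thm:vacuum}
In this setting, $q_\eta\to q$ in $C([0,T];L^1(\R))$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\theta=0$ and $c$ is constant on $[0,T]$;
\item[(b)] $\theta>0$ and $\eta\log\theta\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:threshold} we may assume that $\theta\to0$. We work along a subsequence as in Theorem \ref{thm:mv}. Let $y_\eta(t)$ be the characteristic starting from $0$, which is the right end of the support of $q_\eta(t)$. By Lemma \ref{lem:sub}, $Q^*\le Q<M$ for $x<y(t)$. Since $Q_\eta\to Q^*$ locally uniformly,
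\begin{equation}\label{eq:front}
(y-y_\eta)_+\to0\quad\text{uniformly on }[0,T].
\end{equation}

\emph{Step 1: compression at the front.} Put $W\coloneqq\frac12(W^++W^-)$ and $P\coloneqq\frac12(W^+-W^-)$. By \eqref{eq:exp},
\[
U_\eta=W-\theta P,\qquad\eta\partial_xW=P,\qquad\eta\partial_xP=W-q_\eta,\qquad|P|\le W\le\frac M{2\eta}.
\]
Label a characteristic by $m$ if the mass to its right is $\eta m$, and let $L(t,m)$ be the value of $\log q_\eta$ on it. Then
\[
\eta\,\partial_tL=-\eta\,\partial_xU_\eta=-P-\theta(q_\eta-W).
\]
At $y_\eta$ we have $W^+=0$, and so $-P=y_\eta'/(1+\theta)$. Integrating $\eta\partial_xP\ge-q_\eta$ from the characteristic to $y_\eta$, we obtain
\begin{equation}\label{eq:compress}
\eta\,\partial_tL+\theta(q_\eta-W)\ge\frac{y_\eta'}{1+\theta}-m .
\end{equation}

\emph{Step 2: the entropy absorbed by the front.} Let $\kappa$ be either the function $c$ or the constant $1$. We integrate \eqref{eq:compress} over $E\coloneqq\{(s,m):0<s<t,\ 0<m<\kappa(s)\}$. As $\kappa$ is non-increasing, the section of $E$ at $m$ is an interval $(0,\tau(m))$. Also, $L(0,m)$ is bounded for $m<\kappa(0)$ and small $\eta$. Thus
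\begin{equation}\label{eq:layer}
\int_0^t\Big(\frac{\kappa y_\eta'}{1+\theta}-\frac{\kappa^2}2\Big)\dd s\le\eta\int_0^{\kappa(0)}L(\tau(m),m)\dd m+\theta\iint_E(q_\eta-W)\dd m\dd s+C\eta .
\end{equation}
Since $\int q_\eta P=0$ and $\int W(q_\eta-W)=\int P^2$, the total entropy satisfies
\begin{equation}\label{eq:total}
S(q_0)-S(q_\eta(t))=\frac\theta\eta\int_0^t\!\!\int_\R\big((q_\eta-W)^2+P^2\big)\dd x\dd s .
\end{equation}

In case (a), $\kappa$ is constant and $\tau=t$. Let $\rho_\eta(t)$ be $q_\eta(t)$ with the foremost mass $\eta\kappa$ removed. The first term on the right of \eqref{eq:layer} is the entropy of the removed part. By \eqref{eq:total}, it equals $S(q_0)-S(\rho_\eta(t))$.

In case (b), let $\rho_\eta\coloneqq q_\eta$. From $\eta\partial_tL\le M/\eta-\theta q_\eta$ we get $q_\eta\le\max\{\|q_0\|_{L^\infty},M/(\theta\eta)\}$. As $\eta\log\theta\to0$, the first term on the right of \eqref{eq:layer} is at most $o(1)$. In the second term we use $\eta\,|\mathrm dm|=q_\eta\dd x$ and
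\[
q_\eta(q_\eta-W)\le(q_\eta-W)^2+q_\eta W .
\]
By \eqref{eq:total}, that term is at most $S(q_0)-S(q_\eta(t))+\theta\iint_EW\dd m\dd s$. Since $(1-\theta)W\le U_\eta$, the integral of $W$ along a characteristic is at most $(y_\eta(t)+R_0)/(1-\theta)$.

In both cases $\|\rho_\eta(t)-q_\eta(t)\|_{L^1}\le C\eta$ and, uniformly in $t\le T$,
\begin{equation}\label{eq:key}
S(\rho_\eta(t))\le S(q_0)-\int_0^t\Big(\kappa y_\eta'-\frac{\kappa^2}2\Big)\dd s+o(1)\big(1+y_\eta(t)\big).
\end{equation}

\emph{Step 3: comparison with the entropy solution.} First take $\kappa=1$. Since $S(\rho_\eta(t))\ge-(y_\eta(t)+R_0)/e$, \eqref{eq:key} shows that $y_\eta(T)$ is bounded.

Now take $\kappa=c$, and let $t_\eta\to t$. Along a subsequence, $y_\eta(t_\eta)\to\bar y\ge y(t)$. Since $-c$ is non-decreasing, an integration by parts and \eqref{eq:front} give
\[
\int_0^{t_\eta}c\,(y_\eta-y)'\dd s=c(t_\eta)(y_\eta-y)(t_\eta)+\int_0^{t_\eta}(y_\eta-y)\,\mathrm d(-c)\ge c(t)\big(\bar y-y(t)\big)-o(1).
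\]
Let $\nu_x$ be a Young measure of $\rho_\eta(t_\eta)$. It has barycenter $q^*(t)$, which has mass $M$, and it equals $\delta_0$ outside $(-R_0,\bar y)$. From \eqref{eq:loss} and \eqref{eq:key},
\begin{equation}\label{eq:upper}
\int\la\nu_x,\lambda\log\lambda\ra\dd x\le S(q(t))-c(t)\big(\bar y-y(t)\big).
\end{equation}
Let $r$ be equal to $q(t)$ on $(-R_0,y(t))$ and to $c(t)$ on $[y(t),\infty)$. The function $\log r$ is non-decreasing and bounded above. Since $Q^*\le Q$ and the total masses agree,
\[
\int q^*(t)\log r\dd x\ge\int q(t)\log r\dd x=S(q(t)).
\]
Moreover, $\int_{-R_0}^{\bar y}r\dd x=M+c(t)(\bar y-y(t))$. Combining these facts with \eqref{eq:upper}, we get
\[
\int_{-R_0}^{\bar y}\Big\la\nu_x,\ \lambda\log\frac\lambda{r(x)}-\lambda+r(x)\Big\ra\dd x\le0 .
\]
The integrand is non-negative and vanishes only for $\nu_x=\delta_{r(x)}$. Comparing masses gives $\bar y=y(t)$. Hence $q_\eta(t_\eta)\to q(t)$ in $L^1(\R)$, which proves the theorem.
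\end{proof}

\begin{remark}[The indicator function of an interval]
For $q_0=\mathbf 1_{(-1,0)}$ we have $c=1$ on $[0,1]$. With the symmetric exponential kernel, $S(q_\eta(t))=0$ for all $t$, while $S(q(t))=-t/2$ on $[0,1]$. As in \cite{CCS}, where the kernels are smooth and compactly supported, this excludes convergence in $L^p$ for $p>1$. Theorem \ref{thm:vacuum} shows that convergence in $L^1$ holds nevertheless. By \eqref{eq:layer}, the missing entropy $t/2$ is stored in the foremost mass $\eta$. The equation is the case $b=1$ of the family studied in \cite{HS}, and this front is analogous to the ``cliffs'' observed there numerically.
\end{remark}

\section{Future work}\label{sec:future}

The main open problem is to identify the measure-valued limit when $\theta=O(\eta)$ and the entropy solution has a shock between two positive states. Dispersion then competes with damping, and one expects oscillations to persist. We do not know whether the limit is independent of the subsequence. For $\theta=0$, it is also open whether Theorem \ref{thm:vacuum} holds for shocks of variable speed.

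A second problem concerns a nonlinear velocity applied after averaging. We know of no analogue of Lemma \ref{lem:balance} for general velocities in that model, and it remains to determine when the defect measures in Remark \ref{rem:generalV} vanish. Finally, our weighted estimate uses that no entropy enters from infinity, so periodic data would require a different argument.

\begin{thebibliography}{99}
\bibitem{ACT} P.~Amorim, R.~M.~Colombo, A.~Teixeira. On the numerical integration of scalar nonlocal conservation laws. \emph{ESAIM Math. Model. Numer. Anal.} 49 (2015).
\bibitem{Ball} J.~M.~Ball. A version of the fundamental theorem for Young measures. In \emph{PDEs and Continuum Models of Phase Transitions}, Lecture Notes in Phys. 344, Springer, 1989.
\bibitem{BBKT} F.~Betancourt, R.~B\"urger, K.~H.~Karlsen, E.~M.~Tory. On nonlocal conservation laws modelling sedimentation. \emph{Nonlinearity} 24 (2011).
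\bibitem{BG} S.~Blandin, P.~Goatin. Well-posedness of a conservation law with non-local flux arising in traffic flow modeling. \emph{Numer. Math.} 132 (2016).
\bibitem{BS} A.~Bressan, W.~Shen. On traffic flow with nonlocal flux: a relaxation representation. \emph{Arch. Ration. Mech. Anal.} 237 (2020).
\bibitem{CaoChen} G.~Cao, G.-Q.~G.~Chen. Minimal entropy conditions for scalar conservation laws with general convex fluxes. arXiv:2212.11430.
\bibitem{CCDKP} G.~M.~Coclite, J.-M.~Coron, N.~De~Nitti, A.~Keimer, L.~Pflug. A general result on the approximation of local conservation laws by nonlocal conservation laws: The singular limit problem for exponential kernels. arXiv:2012.13203.
\bibitem{CDH} G.~M.~Coclite, N.~De~Nitti, K.~Huang. Singular limit for a class of nonlocal conservation laws via compensated compactness. arXiv:2511.15631.
\bibitem{CCMS} M.~Colombo, G.~Crippa, E.~Marconi, L.~V.~Spinolo. Nonlocal traffic models with general kernels: singular limit, entropy admissibility, and convergence rate. \emph{Arch. Ration. Mech. Anal.} 247 (2023).
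\bibitem{CCS} M.~Colombo, G.~Crippa, L.~V.~Spinolo. On the singular local limit for conservation laws with nonlocal fluxes. \emph{Arch. Ration. Mech. Anal.} 233 (2019).
\bibitem{CGL} R.~M.~Colombo, M.~Garavello, M.~L\'ecureux-Mercier. A class of nonlocal models for pedestrian traffic. \emph{Math. Models Methods Appl. Sci.} 22 (2012).
\bibitem{DOW} C.~De~Lellis, F.~Otto, M.~Westdickenberg. Minimal entropy conditions for Burgers equation. \emph{Quart. Appl. Math.} 62 (2004).
\bibitem{DiP} R.~J.~DiPerna. Measure-valued solutions to conservation laws. \emph{Arch. Ration. Mech. Anal.} 88 (1985).
\bibitem{FGKP} J.~Friedrich, S.~G\"ottlich, A.~Keimer, L.~Pflug. Conservation laws with nonlocal velocity -- the singular limit problem. arXiv:2210.12141.
\bibitem{FKG} J.~Friedrich, O.~Kolb, S.~G\"ottlich. A Godunov type scheme for a class of LWR traffic flow models with non-local flux. \emph{Netw. Heterog. Media} 13 (2018).
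\bibitem{HS} D.~D.~Holm, M.~F.~Staley. Wave structures and nonlinear balances in a family of 1+1 evolutionary PDEs. arXiv:nlin/0202059.
\bibitem{Kato} T.~Kato. On the Cauchy problem for the (generalized) Korteweg--de Vries equation. In \emph{Studies in Applied Mathematics}, Adv. Math. Suppl. Stud. 8, Academic Press, 1983.
\bibitem{KP17} A.~Keimer, L.~Pflug. Existence, uniqueness and regularity results on nonlocal balance laws. \emph{J. Differential Equations} 263 (2017).
\bibitem{KP19} A.~Keimer, L.~Pflug. On approximation of local conservation laws by nonlocal conservation laws. \emph{J. Math. Anal. Appl.} 475 (2019).
\bibitem{KP26} A.~Keimer, L.~Pflug. Nonlocal approximation principle for entropy solutions of scalar conservation laws. arXiv:2605.00635.
\bibitem{Lax} P.~D.~Lax. Hyperbolic systems of conservation laws II. \emph{Comm. Pure Appl. Math.} 10 (1957).
\bibitem{Panov} E.~Yu.~Panov. Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy. \emph{Math. Notes} 55 (1994).
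\bibitem{Sch} M.~E.~Schonbek. Convergence of solutions to nonlinear dispersive equations. \emph{Comm. Partial Differential Equations} 7 (1982).
\bibitem{T} L.~Tartar. Compensated compactness and applications to partial differential equations. In \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV}, Pitman, 1979.
\bibitem{Z} K.~Zumbrun. On a nonlocal dispersive equation modeling particle suspensions. \emph{Quart. Appl. Math.} 57 (1999).
\end{thebibliography}

\end{document}
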